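\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cF}{{\cal F}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sw}{{\sf w}}
\newcommand{\sy}{{\sf y}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\adj}{{\rm adj}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Multi-field DBI action with a superpotential\\[2mm] in 4D ${\cal N}=1$ supergravity}\\[8mm]
{\bf Abstract}\\[3mm]
\parbox{13.5cm}{\small
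We construct an off-shell action in four dimensional ${\cal N}=1$ supergravity which contains the Dirac-Born-Infeld (DBI) determinant of a D3-brane with any number of complex position moduli, an abelian gauge field and a two-form field. An arbitrary superpotential is allowed. The auxiliary fields are then nonzero, but they can be eliminated exactly, and the DBI square root survives as a factor of the on-shell Lagrangian. The tension may depend on the moduli. For three moduli, this includes any harmonic warp factor together with its Wess-Zumino term. The action is regular in supersymmetric vacua.}
\end{center}

\tableofcontents

\section{Introduction}\label{intro}

The light fields on a D-brane are governed by the Dirac-Born-Infeld (DBI) action~\cite{BI}. If a compactification preserves ${\cal N}=1$ supersymmetry (SUSY), this action should be a part of a 4D supergravity (SUGRA) model. For a D3-brane with tension $T$, the relevant determinant is
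\begin{align}
\Delta=-\det\left(\eta_{ab}+\frac{K_{i\bar j}}{T}\big(\partial_a\phi^i\partial_b\bar\phi^{\bar j}+\partial_b\phi^i\partial_a\bar\phi^{\bar j}\big)+\sqrt{\frac{f_R}{T}}\,\cF_{ab}\right). \label{DBI}
\end{align}
Here $a,b$ are local Lorentz indices, $\phi^i$ are position moduli with a K\"ahler metric $K_{i\bar j}$, $f_R$ is the inverse squared gauge coupling, and $\cF_{ab}=F_{ab}+B_{ab}$. For cosmological applications, one also needs a superpotential for the moduli.

The gauge field part of Eq.~\eqref{DBI} is well understood, both in global SUSY~\cite{CF,BG,RT,Tseytlin} and in SUGRA~\cite{CF,KM,ASY}. The B-field was included in global SUSY in Refs.~\cite{AADT,FS}, and in conformal SUGRA by Aoki and Yamada~\cite{AY}. Later works added Fayet-Iliopoulos terms~\cite{FI}. In all of these actions, the position moduli stay outside the determinant, and Ref.~\cite{AY} pointed out that an off-shell realization of the whole of Eq.~\eqref{DBI} was missing.

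The scalar part is known to all orders for one complex modulus without the gauge field~\cite{RT,KLO1}. With a superpotential, the auxiliary field of that model obeys a cubic equation, and the on-shell Lagrangian is no longer of DBI form~\cite{SYY,KLO2}. Couplings to a potential, and systems with more fields, have been studied with operators containing a fixed number of derivatives~\cite{BIPVW,NP,LPP}. We are not aware of an all-order action with several moduli and a superpotential.

In this work, we construct such an action, with the gauge field and the B-field included. We find that all the auxiliary fields can be eliminated in closed form, although they do not vanish. For a real gauge kinetic function, the brane part of the bosonic Lagrangian is
\begin{align}
\cL=Tc^2-T\sqrt{c^2+2\cV}\,\sqrt{\Delta}+(\text{Wess-Zumino terms}). \label{main}
\end{align}
Here $c^2=1-C^2$, where $C$ is the suitably normalized scalar partner of the B-field. The rational function $\cV$ is given in Eq.~\eqref{V} below. It reduces to $e^K|DW|^2/T$ when $C$, $\cF_{ab}$ and $\partial_a\phi^i$ vanish. The result holds for any number of moduli, any K\"ahler potential and any superpotential. The tension can be any positive function satisfying $\partial\bar\partial(\omega\wedge\omega/T)=0$, where $\omega$ is the K\"ahler form.

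We use two known devices. One is a D-term which is quartic in spinor superfields~\cite{CF,Khoury,FNOYY}. The other is the kinetic term of a composite vector multiplet, familiar from SUSY Skyrme models~\cite{Skyrme}. The new ingredient is the identity~\eqref{key}, which shows that these two reproduce the determinant to all orders in the derivatives and in the auxiliary fields. It has the form of a sum of squares, as do the BPS bounds for D-branes~\cite{MMMS}.

This paper is organized as follows. In Sec.~\ref{global}, we construct the action in global SUSY and eliminate its auxiliary fields. We embed it into conformal SUGRA in Sec.~\ref{sugra}, where the couplings become field dependent. In Sec.~\ref{known}, we compare the result with known actions, and Sec.~\ref{summary} is a summary. The identity is derived in Appendix~\ref{proof}. We set $M_P=1$ and use the spinor conventions of Ref.~\cite{WB}.

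\section{Multi-field DBI action in global SUSY}\label{global}

In this section we take $T=f_R=1$ and a flat metric for the moduli. All the algebra needed later already appears in this case.

\subsection{Building blocks}\label{blocks}

Let $Z^i$ ($i=1,\dots,n$) be chiral superfields with scalars $\phi^i$ and auxiliary fields $F^i$. Their conjugates carry lower flavor indices. As in Ref.~\cite{AY}, the B-field is described by the chiral spinor prepotential $\Phi_\alpha$ of a real linear superfield $L$. It appears in the gauge invariant combination $\cW_\alpha=W_\alpha-2ig\Phi_\alpha$, where $W_\alpha$ is the field strength superfield. We also define $\chi^i_\alpha=\frac12D_\alpha Z^i$ and $\bar\chi_j^{\dot\alpha}=\frac12\bar D^{\dot\alpha}\bar Z_j$.

We write spinors as columns. When the fermions are set to zero, the expansions start with
\begin{align}
&\cW=\sw\,\theta,\qquad \chi^i=F^i\theta+\rho^i\bar\theta,\qquad \bar\chi_j=\bar F_j\bar\theta+\bar\rho_j\theta, \label{spinors}\\
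&\sw=d-i\cF_{ab}\sigma^{ab},\qquad d=D+iC,\qquad \rho^i=i\sigma^a\partial_a\phi^i,\qquad \bar\rho_j=i\bar\sigma^a\partial_a\bar\phi_j. \nonumber
\end{align}
Here $D$ is the auxiliary field of the vector multiplet, and $C$ is the lowest component of $L$. We have absorbed $g$ and numerical factors into $B_{ab}$ and $C$. The system without the B-field is obtained by setting $B_{ab}=C=0$.

We need the following Hermitian matrices in flavor space,
\begin{align}
H^i_j=\partial_a\phi^i\partial^a\bar\phi_j,\quad \Xi^i_j=F^i\bar F_j,\quad \hat H=H-\Xi,\quad (J^i_j)_{ab}=i(\partial_a\phi^i\partial_b\bar\phi_j-\partial_b\phi^i\partial_a\bar\phi_j),
\end{align}
and their traces $x=\Xi^i_i$, $t=\hat H^i_i$ and $J=J^i_i$. The combination
\begin{align}
\cY^i_j\equiv\rho^i\bar\chi_j-\bar F_j\chi^i=\sy^i_j\,\theta,\qquad \sy^i_j=\rho^i\bar\rho_j-\Xi^i_j=\hat H^i_j+i(J^i_j)_{ab}\sigma^{ab} \label{Y}
\end{align}
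has no term linear in $\bar\theta$, like $\cW$. The chiral superfield $\cY_\alpha\equiv\frac18\bar D^2D_\alpha(\bar Z_iZ^i)$ has the same linear term as the trace $\cY^i_i$.

For a $2\times2$ matrix $A$, we denote its adjugate by $A^\vee$ and define $e(A,A')=\frac12\tr(A^\vee A')$, so that $e(A,A)=\det A$. For two-forms, we write $F\cdot G=F_{ab}G^{ab}$ and $F\wedge G=\frac14\varepsilon^{abcd}F_{ab}G_{cd}$. The orientation is such that $\frac12\tr(\sigma^{ab}\sigma^{cd})F_{ab}G_{cd}=-\frac12F\cdot G-iF\wedge G$. Then the invariants of $\sw$ and $\sy^i_j$ are
\begin{align}
p&\equiv-\tfrac12\det\sw=-\tfrac12d^2+\tfrac14\cF\cdot\cF+\tfrac i2\cF\wedge\cF,\nonumber\\
q^i_j&\equiv e(\sw,\sy^i_j)=d\hat H^i_j+\tfrac12\cF\cdot J^i_j+i\cF\wedge J^i_j,\label{pqr}\\
r^{ik}_{jl}&\equiv\tfrac12e(\sy^i_j,\sy^k_l)=\tfrac12\hat H^i_j\hat H^k_l-\tfrac14J^i_j\cdot J^k_l-\tfrac i2J^i_j\wedge J^k_l.\nonumber
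\end{align}
We set $q=q^i_i$ and $r=r^{ik}_{ik}$. For flavor tensors, Re and Im refer to Hermitian conjugation.

\subsection{DBI action with moduli and B-field}\label{action}

With $c^2=1-C^2$, we define
\begin{align}
\xi_1&=p+r-iCq,& \xi_2&=q+iC(p+r),& \kappa&=c^2+\re\xi_1,\nonumber\\
\cP&=c^2t+\kappa,& \cQ&=c^2D+\re\xi_2.&& \label{PQ}
\end{align}
Note that $\cQ$ is linear in $D$,
\begin{align}
\cQ=(1+t)D+b,\qquad b=\tfrac12\cF\cdot J-\tfrac12C(\cF\wedge\cF-J\wedge J). \label{Q}
\end{align}
We further introduce a flavor matrix $\cG$ and a scalar $\cR$,
\begin{align}
\cG&=c^2\,\adj(1+H)+\tfrac14\cF\cdot\cF+\tfrac12C^2,\label{G}\\
\cR&=c^2\Delta-\left(1-\frac{c^2x}{\kappa^2}\right)\cQ^2-2c^2\,\bar F\cG F,\label{R}
\end{align}
where $\adj(1+H)=\det(1+H)\,(1+H)^{-1}$. Neither $\Delta$ nor $\cG$ contains auxiliary fields.

The construction rests on the following fact. There is a real superfield $\NN$, quartic in the spinors $\cW,\bar\cW,\chi^i,\bar\chi_j$, whose top component has the bosonic part
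\begin{align}
\NN\big|_{\theta\theta\bar\theta\bar\theta}=\cP^2-\cR. \label{key}
\end{align}
Its coefficients are polynomials in the quantities in Eq.~\eqref{spinors} and in $1/\kappa$. These quantities are promoted to superfields as spinor derivatives of $\cW$ and $\chi^i$. We derive Eq.~\eqref{key} in Appendix~\ref{proof}, by a finite procedure which also produces $\NN$. Its leading terms are
\begin{align}
\NN=\tfrac14\cW^2\bar\cW^2+2(\chi^i\chi^k)(\bar\chi_i\bar\chi_k)-2(\cW\chi^i)(\bar\cW\bar\chi_i)+\cdots .
\end{align}

We now consider the Lagrangian
\begin{align}
\cL=\int d^4\theta\left[\bar Z_iZ^i+\frac{\NN}{\cP+\sqrt\cR}\right]+\left[\int d^2\theta\left(\tfrac14\cW^2-\tfrac14\cY^2+W(Z)\right)+{\rm h.c.}\right], \label{Lglobal}
\end{align}
to which one adds a kinetic term for $L$. The denominator equals $2$ when all the fields vanish, so that the action is regular there.

Since $\NN$ contains four spinors, only the lowest component of the denominator contributes to the bosonic part. The second D-term therefore gives $\cP-\sqrt\cR$. The terms with $\bar ZZ$, $\cW^2$ and $\cY^2$ give $-t$, $-\re p$ and $-\re r$, respectively. Using $\im q=Ct+\cF\wedge J$, we obtain
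\begin{align}
\cL|_{boson}=c^2+C\,\cF\wedge J-\sqrt\cR+(j_iF^i+{\rm h.c.}), \label{offshell}
\end{align}
where $j_i=\partial W/\partial\phi^i$. This Lagrangian contains only first derivatives of the physical fields, and no derivatives of $D$ or $F^i$.

\subsection{Elimination of auxiliary fields}\label{aux}

The field $D$ enters Eq.~\eqref{offshell} only through the term of $\cR$ proportional to $\cQ^2$. Its equation of motion is thus solved by $\cQ=0$, that is, $D=-b/(1+t)$. At $\cQ=0$, this term also drops out of the equation for $F^i$, which becomes
\begin{align}
F=-\frac{\sqrt\cR}{c^2}\,\cG^{-1}\bar\jmath.
\end{align}
Substituting this into Eq.~\eqref{R}, we find $\cR=c^2\Delta-2\cV\cR/c^2$ with $\cV=j\,\cG^{-1}\bar\jmath$. Hence $\cR=c^4\Delta/(c^2+2\cV)$. The last two terms of Eq.~\eqref{offshell} add up to $-(1+2\cV/c^2)\sqrt\cR$, and we arrive at
\begin{align}
\cL|_{boson}=c^2+C\,\cF\wedge J-\sqrt{c^2+2\cV}\,\sqrt\Delta. \label{onshell}
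\end{align}

The Hessian of Eq.~\eqref{offshell} with respect to the auxiliary fields is nondegenerate at the origin. Our solution is therefore the unique one connected to that of the two-derivative theory. It can be continued as long as none of the radicands and denominators above vanishes.

\section{Extension to 4D ${\cal N}=1$ conformal SUGRA}\label{sugra}

In this section we couple Eq.~\eqref{Lglobal} to SUGRA. We allow a general K\"ahler potential $K$, a holomorphic gauge kinetic function $f=f_R+if_I$ with $f_R>0$, and a tension $T(Z,\bar Z)>0$.

\subsection{Preliminary}\label{prelim}

We use the superconformal tensor calculus~\cite{KU,KYY}. The multiplets $Z^i$, $\cW_\alpha$ and $L$ have Weyl and chiral weights $(0,0)$, $(\frac32,\frac32)$ and $(2,0)$. We normalize the action formulas so that $[\,\cdot\,]_D$ and $[\,\cdot\,]_F$ reduce to $\int d^4\theta$ and $\int d^2\theta+{\rm h.c.}$ in flat space.

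Let $S_{kin}$ be the two-derivative action of gravity, $L$ and $Z^i$. We denote by $\cU$ the real multiplet with weights $(2,0)$ whose first component multiplies $\frac12R$ in it. The Einstein frame is the gauge $\cU|=1$. In the old minimal formulation with a chiral compensator $S_0$, we take
\begin{align}
S_{kin}=[\Omega(Y,L)]_D+[S_0^3W]_F,\qquad Y=S_0\bar S_0e^{-K/3},\qquad \cU=-\tfrac13Y\partial_Y\Omega,
\end{align}
where $\Omega$ is homogeneous of degree one. After eliminating the auxiliary fields of the gravity multiplet and of the compensator, but not $F^i$, its bosonic part is~\cite{DQQ,AY}
\begin{align}
\cL_{kin}=\cL_{bulk}-K_{i\bar j}\big(\partial_a\phi^i\partial^a\bar\phi^{\bar j}-F^i\bar F^{\bar j}\big)+(j_iF^i+{\rm h.c.}),\quad j_i=S_0^3(W_i+K_iW). \label{Lkin}
\end{align}
Here $\cL_{bulk}$ consists of $\frac12R$, the kinetic terms of the linear multiplet, and a term proportional to $|W|^2$. Without the linear multiplet, $\Omega=-3Y$, $S_0^3=e^{K/2}$ and $\cL_{bulk}=\frac12R+3e^K|W|^2$.

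We need two more standard facts.
\begin{itemize}
\item The $\cU$-associated spinor derivative~\cite{KU,KYY} maps a conformal multiplet with any weights and spin to a conformal multiplet. It differs from the ordinary superconformal derivative ${\cal D}_\alpha$ only by terms containing a spinor derivative of $\cU$.
\item Any multiplet $V$ with weights $(0,0)$ has a chiral field strength $\cW_\alpha[V]$ with weights $(\frac32,\frac32)$. For $V=V(Z,\bar Z)$, the multiplication rule gives the bosonic part $\cW[V]=-2V_{i\bar j}\,\sy^{i\bar j}\theta$ at linear order, as in flat space.
\end{itemize}

\subsection{Embedding of the action}\label{embed}

We first embed the D-term. We replace the spinors of Sec.~\ref{blocks} by
\begin{align}
\chi^i_\alpha\to\tfrac12T^{-1/2}\cU^{-1/4}{\cal D}_\alpha Z^i,\qquad \cW_\alpha\to(f_R/T)^{1/2}\cU^{-3/4}\cW_\alpha,
\end{align}
which have zero Weyl weight, and contract flavor indices with $K_{i\bar j}$. The quantities in Eq.~\eqref{spinors} are defined by acting on these spinors with $\cU^{-1/4}$ times the $\cU$-associated derivatives. In the Einstein frame, their bosonic first components are the flat ones with the rescalings
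\begin{align}
(\partial_a\phi^i,F^i)\to T^{-1/2}(\partial_a\phi^i,F^i),\qquad (\cF_{ab},D,C)\to(f_R/T)^{1/2}(\cF_{ab},D,C). \label{rescale}
\end{align}
From now on, all the symbols of Sec.~\ref{global} are built from these rescaled variables. In particular, $\Delta$ is exactly Eq.~\eqref{DBI}. Every step in Appendix~\ref{proof} preserves the chiral weight, so $\NN$, $\cP$ and $\cR$ become real multiplets with weights $(0,0)$.

The term $\cY^2$ needs more care, because an F-term cannot be multiplied by the real function $1/T$. For a $(1,0)$-form $\lambda=\lambda_i(Z,\bar Z)dZ^i$ on the moduli space, we define the chiral multiplet
\begin{align}
\cY_\alpha[\lambda]=-\tfrac12\big(\cW_\alpha[Z^i\lambda_i]-Z^i\,\cW_\alpha[\lambda_i]\big).
\end{align}
Its bosonic linear term is $\partial_{\bar j}\lambda_i\,\sy^{i\bar j}\theta$, with $\sy$ taken before the rescaling.

Let $\omega=iK_{i\bar j}d\phi^i\wedge d\bar\phi^{\bar j}$. We assume that
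\begin{align}
\partial\bar\partial\left(\frac{\omega\wedge\omega}{T}\right)=0. \label{cond}
\end{align}
Then, on a polydisc in the moduli space, there are finitely many pairs $\lambda_s,\lambda'_s$ and a real $(2,2)$-form $C_4$ such that
\begin{align}
\Lambda\equiv-\sum_s\bar\partial\lambda_s\wedge\bar\partial\lambda'_s=\frac{\omega\wedge\omega}{T}-2iC_4. \label{Lambda}
\end{align}
Indeed, $\partial(\omega\wedge\omega/T)$ is closed, so the local $\partial\bar\partial$-lemma and the Dolbeault lemma give $\omega\wedge\omega/T=\bar\partial\eta+\partial\eta'$. By reality, we can choose $\eta'=\bar\eta$. We write the $(2,1)$-form as $2\eta=\sum\lambda_{jk}\wedge d\phi^j\wedge d\bar\phi^{\bar k}$ and take $\lambda'_{jk}=\bar\phi^{\bar k}d\phi^j$. This gives $\Lambda=2\bar\partial\eta$, which has the required real part.

The SUGRA action is now
\begin{align}
S=S_{kin}+\frac14\Big[f\,\cW^2-\sum_s\cY[\lambda_s]\,\cY[\lambda'_s]\Big]_F+\left[\cU\left(\frac{T\,\NN}{\cP+\sqrt\cR}+{\cal X}\right)\right]_D, \label{S}
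\end{align}
where $\cW$ in the F-term is not rescaled, and
\begin{align}
{\cal X}=\frac12\,\re\Big[\Big(T^2\sum_s\partial_{\bar j}\lambda_{si}\,\partial_{\bar l}\lambda'_{sk}-TK_{i\bar j}K_{k\bar l}\Big)(\chi^i\chi^k)(\bar\chi^{\bar j}\bar\chi^{\bar l})\Big].
\end{align}
For a constant tension, one pair $\lambda=\lambda'=\partial K/\sqrt T$ is enough, and $C_4={\cal X}=0$.

\subsection{Component expansion}\label{comp}

In the last term of Eq.~\eqref{S}, a bosonic contribution arises only when each of the four spinors is hit by exactly one spinor derivative. The other terms of the D-term formula, including the one with the curvature, contain fermions. So do the extra terms in the $\cU$-associated derivatives. The flat space computation therefore applies without change.

The composite F-term gives
\begin{align}
-T^2\,\re\sum_s\partial_{\bar j}\lambda_{si}\,\partial_{\bar l}\lambda'_{sk}\;r^{ik\bar j\bar l}.
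\end{align}
We split $r^{ik\bar j\bar l}$ into its parts symmetric and antisymmetric in $i,k$. By Eq.~\eqref{split}, the symmetric part is one half of the top component of $(\chi^i\chi^k)(\bar\chi^{\bar j}\bar\chi^{\bar l})$. The role of ${\cal X}$ is to replace the coefficient of this part by $-TK_{i\bar j}K_{k\bar l}$.

The antisymmetric part depends on $\lambda_s,\lambda'_s$ only through $\Lambda$. Its Hermitian piece couples to $\re\Lambda=\omega\wedge\omega/T$. By Eq.~\eqref{pqr}, its anti-Hermitian piece gives $\re(\frac i2\phi^*\Lambda)=\phi^*C_4$, where $\phi^*$ denotes the pullback divided by the volume form. Altogether, the composite F-term and ${\cal X}$ give $-T\,\re r+\phi^*C_4$.

The gauge kinetic term gives $T(-\re p+\vartheta\,\im p)$ with $\vartheta=f_I/f_R$. None of these new terms contains the auxiliary fields of the gravity multiplet or of the compensator, so we can use Eq.~\eqref{Lkin}. We obtain the off-shell Lagrangian
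\begin{align}
\cL=\cL_{bulk}+\phi^*C_4+T\Big[c^2+C\,\cF\wedge J+\vartheta\big(\tfrac12\cF\wedge\cF-DC\big)-\sqrt\cR\Big]+\sqrt T\,(j_iF^i+{\rm h.c.}), \label{offsugra}
\end{align}
where $F^i$ is the rescaled field.

Suppose that $\vartheta C=0$. This is the case if $f$ is real, or if the linear multiplet is absent. Then the elimination of Sec.~\ref{aux} goes through, and we reach our main result,
\begin{align}
\boxed{\;\cL=\cL_{bulk}+\phi^*C_4+T\Big[c^2+C\,\cF\wedge J+\tfrac12\vartheta\,\cF\wedge\cF-\sqrt{c^2+2\cV}\,\sqrt\Delta\Big]\;} \label{final}
\end{align}
with
\begin{align}
\cV=\frac1T\;j\,\Big[c^2\,\adj(1+H)+\tfrac14\cF\cdot\cF+\tfrac12C^2\Big]^{-1}\bar\jmath. \label{V}
\end{align}

For $\vartheta C\neq0$, we also have a closed form if $W=0$. In this case $F^i=0$, since $\cR$ depends on $F^i$ only through $\Xi$. We trade $D$ for $\cQ$ by Eq.~\eqref{Q} and set $\nu=\vartheta C/(1+H^i_i)$. Extremizing $-\nu\cQ-\sqrt{c^2\Delta-\cQ^2}$, we find
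\begin{align}
\cL=\cL_{bulk}+\phi^*C_4+T\Big[c^2+C\,\cF\wedge J+\tfrac12\vartheta\,\cF\wedge\cF+\nu b-c\sqrt{1+\nu^2}\,\sqrt\Delta\Big]. \label{final2}
\end{align}

The new terms in Eq.~\eqref{S} refer to the compensator only through $\cU$. They can thus be added equally in the old minimal, new minimal and non-minimal formulations, and they have the same bosonic part in each. Only the allowed class of superpotentials depends on the formulation~\cite{FGKV}.

\section{Relations to known actions}\label{known}

Here we look at some special cases. For $n\le1$, the antisymmetric part of $r^{ik}_{jl}$ vanishes, and we can take $\lambda_s=0$. The tension then appears only in a D-term, and can be any positive multiplet with weights $(0,0)$. In particular, it can depend on $L/\cU$.

\subsubsection*{No position moduli}
For $n=0$, one has $\cP^2-\cR=|p|^2$ and $\NN=\frac14\cW^2\bar\cW^2$. With $T_0=Tc^2$ and $y=C/c$, the brane part of Eq.~\eqref{final2} becomes
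\begin{align}
T_0\Big[1-\sqrt{1+(1+\vartheta^2)y^2}\,\sqrt\Delta+\tfrac12\vartheta\,\cF\wedge\cF\Big].
\end{align}
This has the form of the component action of Ref.~\cite{AY}, with $T_0$ as the tension used there.

\subsubsection*{Moduli with a potential}
We drop the linear multiplet, set $\cF_{ab}=0$, and write $V_F=K^{i\bar j}j_i\bar\jmath_{\bar j}$. Then Eq.~\eqref{V} reads
\begin{align}
\cV=\frac{V_F+T^{-1}\,j_i\bar\jmath_{\bar k}\,\partial_a\phi^i\partial^a\bar\phi^{\bar k}}{T\det(1+H)},
\end{align}
where $\partial_a\phi^i$ is not rescaled. For one modulus this is simply $V_F/T$, and the brane part of the Lagrangian is
\begin{align}
T-(T+V)\sqrt\Delta,\qquad V=\sqrt{T^2+2TV_F}-T.
\end{align}
The potential multiplies the square root. This is the structure found for D-branes in Ref.~\cite{BIPVW}, where its SUSY description was given with dimension-eight operators. Here it holds to all orders.

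For $W=0$, we recover the bosonic action of Refs.~\cite{RT,KLO1}. The difference from Refs.~\cite{SYY,KLO2} for $W\ne0$ arises because our denominator $\cP+\sqrt\cR$ depends on $F^i$.

\subsubsection*{D3-brane in a warped background}
The condition~\eqref{cond} is empty for $n\le2$. For $n=3$ and $h=1/T$, it reads $\partial\bar\partial h\wedge\omega\wedge\omega=0$, which says that $h$ is harmonic. Moreover, $\bar\partial\Lambda=0$ gives
\begin{align}
dC_4=\tfrac i2(\partial-\bar\partial)h\wedge\omega\wedge\omega=\pm*_6dh,
\end{align}
with the sign set by the orientation. For $f=1$ and $C=W=0$, the brane part of Eq.~\eqref{final} is $h^{-1}(1-\sqrt\Delta)+\phi^*C_4$. This is the bosonic action of a D3-brane in the metric $h^{-1/2}ds_4^2+h^{1/2}ds_6^2$, with the five-form flux that supports it~\cite{GKP}. A superspace form of such Wess-Zumino terms was given in Ref.~\cite{NR}, but it contains derivatives of the auxiliary fields~\cite{Nitta}. The bosonic part of our composite F-term does not.

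\section{Discussions and summary}\label{summary}

We have constructed an off-shell ${\cal N}=1$ SUGRA action which contains the whole determinant~\eqref{DBI} for any number of position moduli. It extends the action of Ref.~\cite{AY} by placing the moduli inside the determinant, and it admits a superpotential and a warp factor. The auxiliary fields are nonzero in general, but the DBI form survives their elimination, as shown in Eq.~\eqref{final}.

Let us state the limits of this result. First, when $W$, $C$ and $f_I$ are all nonzero, the off-shell Lagrangian~\eqref{offsugra} remains valid and its auxiliary field equations remain algebraic, but we have not solved them in closed form. Second, for a nonconstant tension and $n\ge2$, the choice of $\lambda_s$ and $\lambda'_s$ is local in the moduli space. Third, the completion is not unique. One can add further quartic terms which vanish at $F^i=0$, and these change $\cV$ at higher orders. We have not derived Eq.~\eqref{V} from string theory.

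Finally, we have imposed only the linearly realized SUSY, and have not studied the fermionic terms. It would be interesting to see whether the nonlinearly realized SUSY of the D3-brane can be imposed as well, and whether the superfield dualities of Ref.~\cite{AY} extend to the system with moduli.

\appendix
\section{Derivation of the identity}\label{proof}

Here we derive Eq.~\eqref{key}. We write $A\simeq A'$ if $A-A'$ is the top component of an expression quartic in $\cW,\bar\cW,\chi,\bar\chi$, with coefficients of the type described below Eq.~\eqref{key}. Such relations can be added, conjugated, and multiplied by any such coefficient. We have to show $\cP^2\simeq\cR$.

Each step below is a covariant contraction of the top components of five explicit types of quartic expression. Collecting these expressions and taking the real part gives $\NN$.

\subsection{Top components of quartic terms}

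For column spinors of either chirality, let $\langle\psi,\psi'\rangle=\psi_2\psi'_1-\psi_1\psi'_2$. Then
\begin{align*}
\langle A\psi,\psi'\rangle=\langle\psi,A^\vee\psi'\rangle,\qquad \langle A\theta,A'\theta\rangle=e(A,A')\langle\theta,\theta\rangle,\qquad \langle\theta,\theta\rangle\langle\bar\theta,\bar\theta\rangle=-\theta\theta\bar\theta\bar\theta.
\end{align*}
Any bilinear has the form $a\langle\theta,\theta\rangle+\tilde a\langle\bar\theta,\bar\theta\rangle+\langle\theta,N\bar\theta\rangle$. The product of two of them is
\begin{align}
\big[a\tilde a'+a'\tilde a-\tfrac12e(N,N')\big]\langle\theta,\theta\rangle\langle\bar\theta,\bar\theta\rangle. \label{master}
\end{align}
We apply this formula five times.

\paragraph{(i)} Let $\mu,\mu'$ be any of $p,q^i_j,r^{ik}_{jl}$. A bilinear in $\cW$ and $\cY^i_j$ has only the coefficient $a$, which is proportional to some $\mu$. We multiply it by the conjugate of another such bilinear, by $\langle\bar\chi_j,N\chi^k\rangle$ with arbitrary $N$, by $\langle\bar\chi_j,\bar\chi_l\rangle$, or by $\langle\bar\chi_j,\bar\cW\rangle$. This gives
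\begin{align}
\mu\bar\mu'\simeq\mu\bar F_j\rho^k\simeq\mu\bar F_j\bar F_l\simeq\mu\bar F_j\bar d\simeq0. \label{r1}
\end{align}
In particular, $\mu\bar F_j$ times any entry of $H$, $\Xi$, $q^i_l$ or $r^{ik}_{lm}$ is $\simeq0$. We also have $\im\mu\,\im\mu'\simeq-\frac12\re(\mu\mu')$.

\paragraph{(ii)} Let $M^{ik}=\partial_a\phi^i\partial^a\phi^k$. The product $\langle\chi^i,\chi^k\rangle\langle\bar\chi_j,\bar\chi_l\rangle$ gives
\begin{align}
X^{ik}_{jl}\equiv M^{ik}\bar M_{jl}-\tfrac12\big(\Xi^i_jH^k_l+\Xi^k_lH^i_j+\Xi^i_lH^k_j+\Xi^k_jH^i_l\big)+\Xi^i_j\Xi^k_l\simeq0. \label{r2}
\end{align}

\paragraph{(iii)} We have $\bar\cW=\bar\sw\bar\theta$ with $\bar\sw=\bar d+i\cF_{ab}\bar\sigma^{ab}$. The product $\langle\cW,\chi^i\rangle\langle\bar\cW,\bar\chi_i\rangle$ gives $|d|^2x-\frac14\tr(\bar\sw^\vee\bar\rho_i\sw^\vee\rho^i)$. Evaluating the trace, we find
\begin{align}
2\Theta^{ab}U_{ab}+|d|^2(H^i_i-2x)+D\,\cF\cdot J+2C\,\cF\wedge J\simeq0, \label{r3}
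\end{align}
where $U_{ab}=\partial_a\phi^i\partial_b\bar\phi_i$ and $\Theta^{ab}=\cF^{ac}\cF^b{}_c-\frac14\eta^{ab}\cF\cdot\cF$.

\paragraph{(iv)} Let $A\theta$ be $\cW$ or one of the $\cY^m_n$. The product $\langle A\theta,\chi^k\rangle\langle\bar\chi_j,\bar\chi_l\rangle$ gives
\begin{align}
\bar F_j\,e(A,\sy^k_l)+\bar F_l\,e(A,\sy^k_j)\simeq0. \label{r4}
\end{align}

\paragraph{(v)} For the same $A$ and any matrix $A'$, the product $\langle A\theta,\chi^i\rangle\langle\bar\chi_j,\bar\rho_lA'\chi^k\rangle$ gives one quarter of
\begin{align}
\Xi^i_j\,\tr A\;\tr(A'\rho^k\bar\rho_l)-\Xi^k_j\,\tr(A^\vee\rho^i\bar\rho_lA')-\tr\big(\rho^{i\vee}A\bar\rho_j^\vee\,\bar\rho_lA'\rho^k\big). \label{raw}
\end{align}
We antisymmetrize this in the flavor indices. From here on, a product of bold symbols denotes the tensor product, antisymmetrized in the upper and in the lower flavor indices. The entries of bold symbols commute, and $\bm\Xi^2=0$.

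We rewrite the last term of Eq.~\eqref{raw} by $\tr(N^\vee N')=\tr N\,\tr N'-\tr(NN')$ with $N=\bar\rho_jA^\vee\rho^i$ and $N'=\bar\rho_lA'\rho^k$. With $\bm P=\bm y+\bm\Xi$ standing for $\rho^i\bar\rho_j$, Eq.~\eqref{raw} becomes
\begin{align*}
\bm\Xi\big[\tr A\,\tr(A'\bm P)+\tr(A^\vee\bm PA')\big]-\tr(A^\vee\bm P)\,\tr(A'\bm P)-\tr(A^\vee\bm PA'\bm P).
\end{align*}
Expanding in $\bm\Xi$, we obtain
\begin{align}
\tr(A^\vee\bm y)\,\tr(A'\bm y)+\tr(A^\vee\bm yA'\bm y)+\bm\Xi\big[\tr A'\,\tr(A^\vee\bm y)+\tr(A^\vee A'\bm y)\big]\simeq0.
\end{align}
Now we choose $(A,A')=(\sw,1)$, $(\sw,\sw^\vee)$ and $(\bm y,1)$. We use the Cayley-Hamilton identity with $\tr\,\bm y=2\hat{\bm H}$ and $\det\bm y=2\bm r$. In the second case we drop $p\,\bm\Xi\hat{\bm H}\simeq0$. The results are
\begin{align}
4\hat{\bm H}\bm q-2d\,\bm r+3\bm\Xi\bm q\simeq0,\qquad \bm q^2+p\,\bm r+d\,\bm\Xi\bm q\simeq0,\qquad \bm H\bm r\simeq0. \label{r5}
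\end{align}

\subsection{Flavor contractions}

Let $e_k$ be the $k$-th elementary symmetric function of the eigenvalues of $H$. We define $\cA_0=1$, $\cA_{k+1}=e_{k+1}-H\cA_k$ and $x_k=\bar F\cA_kF$. Then
\begin{align*}
\adj(1+H)=\sum_k\cA_k,\qquad \Tr(H\cA_k)=(k+1)e_{k+1},\qquad x_0=x,\qquad t=e_1-x.
\end{align*}
We denote the complete flavor contraction of a bold product by braces. It is normalized so that $\{\bm H^k\}=k!\,e_k$, and hence $\{\bm\Xi\bm H^k\}=k!\,x_k$.

Since $J^i_j\cdot J^k_l=-2(M^{ik}\bar M_{jl}-H^i_lH^k_j)$, Eq.~\eqref{pqr} implies
\begin{align}
r^{ik}_{jl}=\bm r^{ik}_{jl}+\tfrac12X^{ik}_{jl},\qquad \re\bm r=\bm H^2-\bm\Xi\bm H. \label{split}
\end{align}
Thus $\{\bm r\}\simeq2r$ and $\re r\simeq e_2-\frac12x_1$.

By Eqs.~\eqref{r4} and \eqref{split}, the tensors $\bar F_jq^k_l$ and $\bar F_jr^{km}_{ln}$ are totally antisymmetric in their lower indices, up to terms $\simeq0$. Therefore $xq\simeq\frac12\{\bm\Xi\bm q\}$ and $xr\simeq\frac16\{\bm\Xi\bm r\}$. Taking the real parts of the latter relation and of $\{\bm H\bm r\}\simeq0$, we get
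\begin{align}
\re r\simeq e_2-\tfrac12x_1,\qquad \{\bm\Xi\bm q\}\simeq2xq,\qquad x\,\re r\simeq\tfrac13x_2\simeq e_3. \label{c1}
\end{align}

For $k\ge2$, we have $k!\,x_k=\re\{\bm\Xi\bm r\bm H^{k-2}\}$. So Eq.~\eqref{r1} gives
\begin{align}
e_1x_2\simeq xx_2\simeq0,\qquad x_k\simeq0\ \ (k\ge3),\qquad Cx_2\simeq0. \label{c2}
\end{align}
For the last relation we use $2iC=d-\bar d$. Here $\bar d\,\bm\Xi\bm r\simeq0$ follows from Eq.~\eqref{r1}, and $d\,\bm\Xi\bm r\simeq2\bm\Xi\hat{\bm H}\bm q\simeq0$ follows from the first of Eqs.~\eqref{r5}.

Finally, we contract Eq.~\eqref{r2} with $\cA_k$ in one pair of indices and with the identity in the other. This gives
\begin{align}
m_k\equiv\Tr(\cA_kM\bar M)\simeq\tfrac12e_1x_k+\tfrac12(k+3)\,xe_{k+1}-x_{k+1}-xx_k. \label{c3}
\end{align}
In particular, Eqs.~\eqref{c1} and \eqref{c2} imply $m_2\simeq e_1e_3\simeq0$.

\subsection{Expansion of the determinant}

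We have $\cP=c^2(1+t)+\re\xi_1$ and $\xi_1^2+\xi_2^2=c^2[(p+r)^2+q^2]$. Therefore
\begin{align}
\cP^2+\cQ^2&=c^2\Delta_*+\tfrac12\big(|\xi_1|^2+|\xi_2|^2\big)\simeq c^2\Delta_*, \label{star}\\
\Delta_*&\equiv c^2\big[(1+t)^2+D^2\big]+2(1+t)\,\re\xi_1+2D\,\re\xi_2+\tfrac12\re\big[(p+r)^2+q^2\big].\nonumber
\end{align}
On the other hand, with $S=U+U^T$ and $\tilde\cF^{ab}=\frac12\varepsilon^{abcd}\cF_{cd}$,
\begin{align}
\Delta=\det(1+S)-\tfrac12\tilde\cF^{ab}\tilde\cF^{cd}(\eta+S)_{ac}(\eta+S)_{bd}-\tfrac14(\cF\wedge\cF)^2.
\end{align}
We compare $\Delta$ and $\Delta_*$ at each degree in $(\cF,D,C)$.

\subsubsection*{Degree zero}
This part of $\Delta_*$ is $(1+t)^2+2(1+t)\,\re r+\frac12\re r^2$. The elementary symmetric functions of $S$ are
\begin{align}
&e_1(S)=2e_1,\qquad e_2(S)=e_1^2+2e_2-m_0,\qquad e_3(S)=2e_3+2e_1e_2-2m_1,\nonumber\\
&e_4(S)=-(\im r)^2+4(e_1e_3-m_2).
\end{align}
The first three follow from Newton's formulas. The last one follows from
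\begin{align*}
\det(U+U^T)=\det(U-U^T)+4\,\Tr\big(\adj(U)\,U^T\big)
\end{align*}
and $U-U^T=-iJ$. Using Eqs.~\eqref{c1}--\eqref{c3}, we find
\begin{align}
e_1(S)-2t&=2x,\nonumber\\
e_2(S)-t^2-2\,\re r&\simeq2x_1,\nonumber\\
e_3(S)-2t\,\re r&\simeq2e_3+2x_2-2x\,\re r\simeq2x_2,\nonumber\\
e_4(S)-\tfrac12\re r^2&\simeq-\tfrac12|r|^2\simeq0. \label{d0}
\end{align}

\subsubsection*{Degree four}
This part of $\Delta_*$ is
\begin{align}
-C^2D^2-2DC\,\im p+\tfrac12\re p^2=-\tfrac14(\cF\wedge\cF)^2+\tfrac12|p|^2.
\end{align}
The difference from $\Delta$ is $\simeq0$.

\subsubsection*{Degree two}
Without the moduli, both sides equal $\frac12\cF\cdot\cF$. The terms bilinear in the moduli multiplets are
\begin{align}
\Delta&:\quad \tfrac12e_1\,\cF\cdot\cF-2\Theta^{ab}U_{ab},\nonumber\\
\Delta_*&:\quad \tfrac12t\,\cF\cdot\cF+t|d|^2+D\,\cF\cdot J+2C\,\cF\wedge J.
\end{align}
By Eq.~\eqref{r3}, their difference is
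\begin{align}
\simeq\tfrac12x\,\cF\cdot\cF-x|d|^2=2x(\re p-C^2). \label{d1}
\end{align}

It remains to treat the terms quartic in the moduli multiplets. Let $z^i_j=\cF\wedge J^i_j=\im q^i_j-C\hat H^i_j$, and write $\tilde\cF(\phi,\phi')=\tilde\cF^{ab}\partial_a\phi\,\partial_b\phi'$. Since $\tilde\cF(\phi^i,\bar\phi_j)=-iz^i_j$, we have
\begin{align}
\tfrac12\tilde\cF^{ab}\tilde\cF^{cd}S_{ac}S_{bd}&=\tilde\cF(\phi^i,\phi^k)\,\tilde\cF(\bar\phi_i,\bar\phi_k)+\Tr\,z^2,\nonumber\\
\tilde\cF(\phi^i,\phi^k)\,\tilde\cF(\bar\phi_i,\bar\phi_k)&=\Tr\,z^2-(\Tr\,z)^2+\tfrac12(\cF\wedge\cF)(J\wedge J).
\end{align}
The second line is the Pfaffian identity for $\tilde\cF$ evaluated on four gradients. The terms in question are thus
\begin{align}
\Delta&:\quad 2\{\bm z^2\}-(\im q-Ct)^2+2(\im p+DC)\,\im r,\nonumber\\
\Delta_*&:\quad -C^2t^2+2Ct\,\im q-2DC\,\im r+\re(pr)+\tfrac12\re q^2.
\end{align}
By Eq.~\eqref{r1}, their difference is $\simeq2\{\bm z^2\}+4DC\,\im r-2\,\re(pr)$. We insert $\bm z=\im\bm q-C\hat{\bm H}$ and $\{\hat{\bm H}^2\}=\re\{\bm r\}-x_1$. The difference becomes
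\begin{align}
&\simeq-\re\{\bm q^2+p\,\bm r\}-C\,\im\{4\hat{\bm H}\bm q-2d\,\bm r\}-2C^2x_1\nonumber\\
&\simeq\re\big(d\{\bm\Xi\bm q\}\big)+3C\,\im\{\bm\Xi\bm q\}-2C^2x_1\nonumber\\
&\simeq2Cx\,\im q-2C^2x_1. \label{d2}
\end{align}
The second line uses Eq.~\eqref{r5}. The third uses $d=\bar d+2iC$ together with Eqs.~\eqref{r1} and \eqref{c1}.

Adding Eqs.~\eqref{d0}, \eqref{d1} and \eqref{d2}, and using Eq.~\eqref{c2}, we obtain
\begin{align}
\Delta-\Delta_*\simeq2c^2\,\bar F\,\adj(1+H)\,F+2x(\re p+C\,\im q). \label{sum}
\end{align}

\subsection{Dependence on $D$}

The last term of Eq.~\eqref{sum} still contains $D$, since $2\,\re p=\frac12\cF\cdot\cF+C^2-D^2$. We now express this dependence through $\cQ^2$. From the definitions~\eqref{PQ},
\begin{align}
\kappa D-\cQ=\re(\bar d\,\xi_1)-c^2\,\re q.
\end{align}
By Eq.~\eqref{r1}, we have $x\bar d\,\xi_1\simeq0$ and $xq(\kappa-c^2)\simeq0$. Hence $x\cQ/\kappa\simeq x(D+\re q)$. We also have $x(\re q)^2\simeq0$, and $xDq\simeq iCxq$ because $D=\bar d+iC$. It follows that
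\begin{align}
\frac{x\cQ^2}{\kappa^2}\simeq x(D+\re q)^2\simeq xD^2-2Cx\,\im q.
\end{align}
Then Eq.~\eqref{sum} becomes
\begin{align}
\Delta-\Delta_*\simeq2\bar F\cG F-\frac{x\cQ^2}{\kappa^2}.
\end{align}
Substituting this into Eq.~\eqref{star}, we find
\begin{align}
\cP^2\simeq c^2\Delta-\left(1-\frac{c^2x}{\kappa^2}\right)\cQ^2-2c^2\,\bar F\cG F=\cR,
\end{align}
which is Eq.~\eqref{key}.

\end{document}
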